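\documentclass[12pt]{amsart}
\usepackage{amssymb,amsmath}

\newcommand{\llb}{[\negthinspace[}
\newcommand{\rrb}{]\negthinspace]}
\def\AAA{{\mathbf A}}
\def\CC{{\mathbf C}}
\def\GG{{\mathbf G}}
\def\QQ{{\mathbf Q}}
\def\cO{\mathcal{O}}
\def\cJ{\mathcal{J}}
\def\fra{\mathfrak{a}}
\def\frb{\mathfrak{b}}
\def\fre{\mathfrak{e}}
\def\frp{\mathfrak{p}}
\def\frq{\mathfrak{q}}
\def\frr{\mathfrak{r}}
\def\frQ{\mathfrak{Q}}

\DeclareMathOperator{\Spec}{Spec}
\DeclareMathOperator{\lct}{lct}
\DeclareMathOperator{\ord}{ord}
\DeclareMathOperator{\Jac}{Jac}
\DeclareMathOperator{\Nlc}{Nlc}

\newtheorem{lemma}{Lemma}[section]
\newtheorem{theorem}[lemma]{Theorem}
\newtheorem{proposition}[lemma]{Proposition}

\theoremstyle{definition}
\newtheorem{remark}[lemma]{Remark}
\newtheorem{question}[lemma]{Question}

\begin{document}

\title[Inductive descriptions by effective pairs]{The range of the inductive description of singularities by effective pairs}
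\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Musta\c{t}\u{a} described the log canonicity of $f^c$, for a Weierstrass polynomial $f$ of degree $d$ over an $n$-dimensional base, by a possibly non-effective pair on the base, and asked whether an effective pair can be used. We answer this question for all $n$, $d$, and $c$. For $c\leq 1$, an effective description exists if and only if $n=1$ or $c\leq 2/d$.
\end{abstract}

\thanks{2020\,\emph{Mathematics Subject Classification}. Primary 14B05; Secondary 14E30, 14F18.}

\maketitle

\section{Introduction}

Weierstrass preparation presents a hypersurface singularity in dimension $n+1$ as a family of polynomials in one variable over a base of dimension $n$. One would like to read off the singularities of the hypersurface from the coefficients of these polynomials, using an object of the same kind on the base. In this paper we determine exactly when this can be done for log canonicity without leaving the class of effective pairs.

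Throughout, $K$ is an algebraically closed field of characteristic zero. For a $d$-tuple $a=(a_1,\ldots,a_d)$ of elements of positive order in $R_n=K\llb x_1,\ldots,x_n\rrb$, we put
$$f_a=y^d+a_1y^{d-1}+\cdots+a_d.$$
A \emph{$\QQ$-ideal} is a formal power $I^q$ of an ideal, with $q$ a positive rational number. If $\frp$ is a $\QQ$-ideal in $K[T_1,\ldots,T_d]$, then $\frp(a)$ is the $\QQ$-ideal in $R_n$ obtained by substituting $a_i$ for $T_i$. The following problem was posed by Musta\c{t}\u{a} in \cite[Questions~1.1 and 5.1]{Mus}.

\begin{question}\label{question}
Let $n,d\geq 1$, and let $c$ be a positive rational number. Does there exist a $\QQ$-ideal $\frp$ in $K[T_1,\ldots,T_d]$ such that, for all $a$ as above,
$$\lct(f_a)\geq c\quad\Longleftrightarrow\quad \left(\Spec R_n,\frp(a)\right)\ \text{is log canonical}\,?$$
\end{question}

We call such a $\frp$ an \emph{effective criterion} for $(n,d,c)$. It is allowed to depend on all three parameters, and no invariance property is required of it.

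The main theorem of \cite{Mus} gives the above equivalence with $\frp(a)$ replaced by a quotient $\frp_+(a)\frp_-(a)^{-1}$ of two $\QQ$-ideals. The original reason for trying to remove the denominator was Shokurov's ACC Conjecture for log canonical thresholds. That conjecture has since been proved by other methods, in \cite{dFEM} for smooth varieties and in \cite{HMX} in general. To our knowledge, Question~\ref{question} itself has remained open.

Some positive cases were known. Effective criteria for $c\leq \frac{1}{d-1}$, and for $d=3$ and $c\leq\frac23$, appear in \cite[Examples~5.6 and 5.7]{Mus}. The strongest result that we know of is an earlier one of Phong and Sturm. Over $\CC$, and for $1/c\notin\{1,\ldots,d\}$, they estimate the integral of $|f_a|^{-2c}$ with respect to $y$ by a quotient of two algebraic expressions in $a$, and they show that one expression suffices when $c<2/d$; see \cite[Theorem~3]{PS}. This is the analytic counterpart of an effective criterion in that range. Our main result is the complete answer to the question.

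\begin{theorem}\label{main}
Let $n,d\geq 1$, and let $c$ be a positive rational number. There is an effective criterion for $(n,d,c)$ if and only if
$$n=1,\qquad\text{or}\qquad c\leq\frac{2}{d},\qquad\text{or}\qquad c>1.$$
In these cases the criterion can be chosen with rational coefficients and independent of $K$. In the last two cases it can also be chosen independent of $n$.
\end{theorem}

The case $c>1$ is trivial. The case $c\leq 2/d$ is in substance due to Phong and Sturm; we give a short algebraic proof, which also covers the exponents that they exclude. The new assertions are that for plane curves the denominator can be removed for every $d$ and $c$, and that for every $n\geq 2$ and every $c$ with $2/d<c\leq 1$, no choice of polynomials removes it.

To illustrate the second assertion, take $n=2$, $d=4$, and $c=1$, and denote the coordinates on the base by $x$ and $z$. The polynomial
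$$f=(y^2-x)(y^2-x+zy)$$
defines a log canonical pair, while
$$g_{\sigma}=(y^2-x)\left(y^2-x+\sigma(z^2-2zy+x)\right)$$
does not, for any $\sigma\in K$. We will show that if an arbitrary $\QQ$-ideal is log canonical when evaluated on the coefficients of $f$, then it is also log canonical on those of $g_{\sigma}$, for all but finitely many $\sigma$.

\bigskip

Multiplier ideals are our main tool in both directions. For $n=1$, the criterion is obtained by restricting to the zero section a multiplier ideal on a high fiber power of the universal polynomial. This construction was suggested by Berndtsson's use of fiberwise Bergman kernels to study Lelong numbers \cite{Ber}, and by Viehweg's fiber product trick \cite{Vie}. For $n=2$, we show that the log canonicity of one pull-back of an effective pair forces that of certain other pull-backs. For all degrees $d\geq 2\lfloor 1/c\rfloor+2$ this rests on the Restriction Theorem. The one remaining degree is treated by Inversion of Adjunction and degeneration.

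In \S 2 we collect the facts about log canonical pairs that we need. In \S 3 we recall the theorem of \cite{Mus} and treat the range $c\leq 2/d$. Plane curves are the subject of \S 4. In \S 5 we prove three statements about pull-backs of effective pairs, in which Weierstrass polynomials do not appear. We apply them in \S 6 to complete the proof of Theorem~\ref{main}.

\section{Review of log discrepancies and multiplier ideals}

Our references for this section are \cite{Kol}, \cite{KM}, and \cite{Laz}; for the formalism of $\QQ$-ideals, see \cite[\S 2]{Mus}. Let $X$ be a smooth variety over $K$. A \emph{divisorial valuation} is a valuation $\nu=r\cdot\ord_E$, where $E$ is a divisor over $X$ and $r\in\QQ_{>0}$. Its log discrepancy is $A_X(\nu)=r(1+\ord_E(K_{-/X}))$, and we put $\nu(I^q)=q\,\nu(I)$. If $x_1,\ldots,x_n$ are local coordinates at a point of the center of $\nu$, then $A_X(\nu)\geq\sum_i\nu(x_i)$, with equality when $\nu$ is monomial in these coordinates.

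Let $\fre=\fra\frb^{-1}$, with $\fra$ and $\frb$ nonzero $\QQ$-ideals. We say that $\fre$ is \emph{log canonical} at a point $\eta$, not necessarily closed, if $\nu(\fre)\leq A_X(\nu)$ for all divisorial valuations whose center contains $\eta$. It suffices to test those whose center is the closure of $\eta$, by the argument of \cite[Proposition~2.2]{Mus}. The points where $\fre$ is not log canonical form a closed set $\Nlc(\fre)$. Log canonicity at a closed point is unaffected by completion. The zero ideal is never log canonical.

We use the following standard properties.

\begin{enumerate}
\item[(P1)] Let $\pi\colon X'\to X$ be a dominant morphism of smooth varieties of the same dimension. Restrictions and extensions of divisorial valuations between the two function fields are divisorial, and we denote them by the same letter. If $\nu$ has a center on $X'$, then
$$A_X(\nu)=A_{X'}(\nu)+\nu(\Jac\pi)$$
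(see the proof of \cite[Proposition~5.20]{KM}).
\item[(P2)] The formation of $\Nlc(\fre)$ commutes with smooth pull-back, and with restriction to a general fiber of a smooth morphism. This holds also for non-effective $\fre$, since both operations preserve log resolutions.
\item[(P3)] In a family of $\QQ$-ideals on $\AAA^n$, log canonicity at the origin is an open condition. In particular, if $g_0$ is the part of lowest degree of a polynomial $g$ for some positive weights, and $g_0^q$ is log canonical at the origin, then so is $g^q$.
\item[(P4)] (Inversion of Adjunction) Let $v$ be a local coordinate at a point of a smooth surface. If the restriction of a $\QQ$-ideal $\fra$ to $\{v=0\}$ has order at most $1$ at this point, then $v\cdot\fra$ is log canonical there.
\end{enumerate}

The stalk at a point of the \emph{multiplier ideal} $\cJ(\fra)$ consists of the functions $g$ with $\nu(g)+A_X(\nu)>\nu(\fra)$ for all divisorial $\nu$ whose center contains the point. The following can be found in \cite[\S 9.5]{Laz}.

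\begin{enumerate}
\item[(P5)] (Restriction Theorem) If $\pi\colon X'\to X$ is a morphism of smooth varieties and $\pi^*\fra\neq 0$, then $\cJ(\pi^*\fra)\subseteq\cJ(\fra)\cO_{X'}$. Equality holds if $\pi$ is smooth, or if it is the inclusion of a general fiber of a smooth morphism.
\item[(P6)] (Subadditivity, \cite{DEL}) We have $\cJ(\fra\frb)\subseteq\cJ(\fra)\cJ(\frb)$.
\end{enumerate}

We also need a well-known test for weighted homogeneous pairs. We include the proof, since we allow negative exponents.

\begin{lemma}\label{homogeneous}
Give the coordinates on $\AAA^n$ positive integer weights $w_1,\ldots,w_n$. Let $\fre=\prod_jg_j^{e_j}$, where the $g_j$ are nonzero weighted homogeneous polynomials and $e_j\in\QQ$. If $\fre$ is log canonical away from the origin, and $D:=\sum_je_j\deg(g_j)\leq\sum_iw_i$, then $\fre$ is log canonical.
\end{lemma}

\begin{proof}
Put $w=\sum_iw_i$, and let $\nu$ be centered at the origin. We may assume that $\nu(x_i)/w_i$ is smallest for $i=1$. An extension of $\nu$ then has a center on the chart $x_1=t^{w_1}$, $x_i=t^{w_i}s_i$ ($i\geq 2$), whose Jacobian is $w_1t^{w-1}$. On this chart $\fre$ becomes $t^D\fre'$, where $\fre'$ involves only the $s_i$. The chart is \'etale for $t\neq 0$, so $\fre'$ is log canonical. Taking the product of a log resolution of $\fre'$ with the $t$-line, we see that $t^b\fre'$ is log canonical for all $b\leq 1$. Now take $b=D-w+1$ and apply (P1).
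\end{proof}

\section{Orders of products of differences of the roots}

In this section and the next one we assume that $1/d<c\leq 1$. We put
\begin{equation}\label{constants}
k=\lfloor 1/c\rfloor,\qquad c_1=1-kc,\qquad c_2=(k+1)c-1.
\end{equation}
Thus $1\leq k\leq d-1$, $c_1\geq 0$, $c_2>0$, and $c_1+c_2=c$.

Let $a\in (tK\llb t\rrb)^d$, and let $\alpha_1,\ldots,\alpha_d$ be the Puiseux roots of $f_a$. For a real number $s\geq 0$, the condition $\ord(\alpha_i-\alpha_j)>s$ defines an equivalence relation on $\{1,\ldots,d\}$. We call its classes the \emph{clusters} of level $s$, and denote by $S_i(s)$ the one containing $i$. Any two clusters, of any levels, are disjoint or nested. Writing $r_+=\max\{r,0\}$, we define
$$\Phi(a)=\max_i\int_0^{\infty}\left(c\,|S_i(s)|-1\right)_+ds.$$
If $b_1\leq\cdots\leq b_d=\infty$ are the numbers $\ord(\alpha_j-\alpha_i)$ for a fixed $i$, then the integral is equal to $c(b_1+\cdots+b_{d-k-1})+c_2b_{d-k}$. The main result of \cite{Mus} can therefore be stated as follows.

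\begin{theorem}[{\cite[Corollary~4.11 and Theorem~5.3]{Mus}}]\label{quotient}
There are $\QQ$-ideals $\frp_+$ and $\frp_-$ in $\QQ[T_1,\ldots,T_d]$, depending only on $d$ and $c$, with the following properties.
\begin{enumerate}
\item[i)] For every $a\in (tK\llb t\rrb)^d$, we have $\ord\frp_+(a)\geq\frac{d}{d-1}\ord\frp_-(a)$ and
$$\Phi(a)=\ord\frp_+(a)-\ord\frp_-(a),$$
with the convention $\infty-\infty=\infty$.
\item[ii)] For every $n$ and every $a\in R_n^d$ with entries of positive order, $\lct(f_a)\geq c$ if and only if $\frp_+(a)$ and $\frp_-(a)$ are nonzero and $\frp_+(a)\frp_-(a)^{-1}$ is log canonical.
\end{enumerate}
In particular, for $n=1$ we have $\lct(f_a)\geq c$ if and only if $\Phi(a)\leq 1$.
\end{theorem}

When $cd\leq 2$, the maximum defining $\Phi$ can be rewritten as a minimum. The reason, as in \cite[\S 3]{PS}, is that two clusters containing more than half of the roots must meet. Choose a positive integer $m$ such that $mc_1$ and $mc_2$ are integers, and put
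$$\Theta=\prod_{i=1}^{d-k}(\alpha_i-\alpha_{i+k})^{mc_2}\cdot\prod_{i=1}^{d-k-1}(\alpha_i-\alpha_{i+k+1})^{mc_1}.$$
For a permutation $\sigma$, let $\Theta_{\sigma}$ be obtained by replacing each $\alpha_i$ with $\alpha_{\sigma(i)}$.

\begin{lemma}\label{minimum}
If $cd\leq 2$, then $\Phi(a)=\frac1m\min_{\sigma}\ord(\Theta_{\sigma})$.
\end{lemma}

\begin{proof}
Consider the graph on $\{1,\ldots,d\}$ with edges $\{i,i+k\}$ of weight $c_2$ and $\{i,i+k+1\}$ of weight $c_1$. Let $\omega(S)$ be the total weight of the edges with both ends in $S$. If $S$ consists of $l$ consecutive integers, then
$$\omega(S)=c_2(l-k)_++c_1(l-k-1)_+=(cl-1)_+.$$

The edges through any vertex have total weight at most $c$. This is clear if they all go in the same direction. Since $d\leq 2/c<2k+2$, edges in both directions occur only for the vertex $k+1$ when $d=2k+1$, and then the total weight is $2c_2=c+cd-2\leq c$. Removing the vertices outside an arbitrary set $S$ thus gives $\omega(S)\geq cd-1-c(d-|S|)$. Hence $\omega(S)\geq(c|S|-1)_+$.

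Summing over the clusters $S$ of level $s$, we obtain
$$\frac1m\ord(\Theta_{\sigma})=\int_0^{\infty}\sum_S\omega(\sigma^{-1}S)\,ds\geq\int_0^{\infty}\sum_S(c|S|-1)_+\,ds.$$
As the clusters are disjoint or nested, some $\sigma$ makes all the $\sigma^{-1}S$ intervals, and for this $\sigma$ we have equality. Finally, the clusters with $c|S|>1$ have more than $d/2$ elements, so they form a chain. By taking $i$ in the smallest of them, we see that the last integral is $\Phi(a)$.
\end{proof}

There are universal polynomials $E_l\in\QQ[T_1,\ldots,T_d]$ such that
$$\prod_{\sigma}(Y-\Theta_{\sigma})=Y^{d!}+\sum_{l=1}^{d!}E_l(a)Y^{d!-l}.$$

\begin{proposition}\label{small}
Suppose that $cd\leq 2$, and let $N$ be a positive common multiple of $1,\ldots,d!$. Then
$$\frp=\left(E_l^{N/l}\mid 1\leq l\leq d!\right)^{1/(mN)}$$
is an effective criterion for $(n,d,c)$, for every $n$.
\end{proposition}

\begin{proof}
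Log canonicity is unaffected by extending $K$, so we may assume that $K$ is uncountable. For $a\in(tK\llb t\rrb)^d$, the Newton polygon gives $\min_{\sigma}\ord(\Theta_{\sigma})=\min_l\ord(E_l(a))/l$. Therefore $\ord\frp(a)=\Phi(a)$ by Lemma~\ref{minimum}.

Now let $a\in R_n^d$ have entries of positive order, and apply Theorem~\ref{quotient} i) along each arc centered at the closed point of $\Spec R_n$. The $\QQ$-ideals $\frp(a)$ and $\frp_+(a)$ have infinite order along the same arcs, so one is zero if and only if the other is. If they are nonzero, then so is $\frp_-(a)$, and $\frp(a)\frp_-(a)$ and $\frp_+(a)$ have the same order along every arc. They then have the same order along every divisor (see \cite[\S 3]{Mus}). In both cases we conclude by Theorem~\ref{quotient} ii).
\end{proof}

\section{Plane curves via multiplier ideals on fiber powers}

We now take $n=1$, and write $t$ for the coordinate on the base. We first bound the singularities of the fiber powers of a log canonical pair.

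\begin{lemma}\label{power}
Let $a\in(tK[t])^d$ with $\lct(f_a)\geq c$, and let $G=\prod_{j=1}^mf_a(t,y_j)$. Then $G^c\,t^{-(m-1)}$ is log canonical at the origin of $\AAA^{m+1}$.
\end{lemma}

\begin{proof}
Let $\nu$ be a divisorial valuation centered at the origin, normalized by $\nu(t)=1$. Let $B$ be the normalization of the $t$-line in a splitting field of $f_a$, so that the roots $\alpha_i$ are regular functions on $B$. Extend $\nu$ to $B\times\AAA^m$. Its center is a point $(b,0)$, and its restriction to $K(B)$ is the order of the Puiseux expansion at $b$.

For each $j$, choose $i=i(j)$ such that $q_j:=\nu(y_j-\alpha_i)$ is maximal. Then $\nu(y_j-\alpha_l)=\min\{q_j,\ord(\alpha_i-\alpha_l)\}$ for all $l$, and Theorem~\ref{quotient} gives
$$c\,\nu(f_a(t,y_j))-q_j=\int_0^{q_j}\left(c\,|S_i(s)|-1\right)ds\leq\Phi(a)\leq 1.$$
If $\tau$ is a local parameter at $b$, then $\tau$ and the $y_j-\alpha_{i(j)}$ are local coordinates at $(b,0)$. By (P1),
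$$A_{\AAA^{m+1}}(\nu)\geq\nu(\tau)+\sum_jq_j+\nu(dt/d\tau)=1+\sum_jq_j.$$
Hence $c\,\nu(G)\leq m+\sum_jq_j\leq A_{\AAA^{m+1}}(\nu)+m-1$.
\end{proof}

The set of log canonical thresholds of nonzero power series of positive order in two variables satisfies ACC (see \cite[Corollary~5.9]{Mus} or \cite{dFEM}), and it does not depend on $K$ by \cite[\S 3]{dFM}. Choose a rational $c'\in(0,c)$ such that this set does not meet the open interval $(c',c)$, and a positive integer $N$ with $2/N<c-c'$. If the difference of two such power series has order at least $N$, then their thresholds differ by at most $2/N$; see \cite[Corollary~2.11]{dFM}. Consequently
\begin{equation}\label{gap}
\lct(f_a)<c\ \text{ and }\ a'\equiv a \bmod t^N\quad\Longrightarrow\quad\lct(f_{a'})\leq c'.
\end{equation}

Choose $m$ so large that $\ell:=\lceil mc'/c\rceil$ satisfies $\ell<m-Nd$. On the affine space with coordinates $T_1,\ldots,T_d,y_1,\ldots,y_m$, consider
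$$\cJ_m=\cJ\Big(\prod_{j=1}^m\big(y_j^d+T_1y_j^{d-1}+\cdots+T_d\big)^{c'}\Big).$$
Let $I\subseteq K[T_1,\ldots,T_d]$ be the ideal obtained from $\cJ_m$ by setting all $y_j$ equal to zero. Since multiplier ideals commute with field extensions, $I$ is defined over $\QQ$.

\begin{proposition}\label{curves}
The $\QQ$-ideal $I^{1/\ell}$ is an effective criterion for $(1,d,c)$. In other words, for all $a\in(tK\llb t\rrb)^d$ we have
$$\lct(f_a)\geq c\quad\Longleftrightarrow\quad\ord I(a)\leq\ell.$$
\end{proposition}

\begin{proof}
By (\ref{gap}), the first condition depends only on $a$ modulo $t^N$. The second one depends only on $a$ modulo $t^{\ell+1}$. We may thus assume that the $a_i$ are polynomials.

Suppose first that $\lct(f_a)\geq c$, and let $G$ be as in Lemma~\ref{power}. For every divisorial $\nu$ whose center contains the origin, the lemma gives
$$c'\nu(G)\leq\frac{c'}{c}\left(A_{\AAA^{m+1}}(\nu)+(m-1)\nu(t)\right)<A_{\AAA^{m+1}}(\nu)+\ell\,\nu(t).$$
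Hence $t^{\ell}$ lies in $\cJ(G^{c'})$ at the origin. By (P5), it also lies in the pull-back of $\cJ_m$ by $T=a(t)$. Setting all $y_j=0$, we get $\ord I(a)\leq\ell$.

Suppose now that $\lct(f_a)<c$. Introduce new variables $\xi=(\xi_1,\ldots,\xi_d)$, and let $F(t,\xi,y)=f_{a+t^N\xi}(t,y)$. For every value of $\xi$, the multiplier ideal of $f_{a+t^N\xi}^{c'}$ vanishes at the origin, by (\ref{gap}). The statement about general fibers in (P5) gives $\cJ(F^{c'})\subseteq(t,y)$. Using (P6) and smooth pull-back, we deduce that
\begin{equation}\label{product}
\cJ\Big(\prod_{j=1}^mF(t,\xi,y_j)^{c'}\Big)\subseteq\prod_{j=1}^m(t,y_j).
\end{equation}
On the other hand, the map $(t,\xi)\mapsto a(t)+t^N\xi$ is the composition of the map $(t,\xi)\mapsto(t,a(t)+t^N\xi)$, with Jacobian $t^{Nd}$, and a smooth projection. It follows from (P5), (P1), and the definition of multiplier ideals that, for every $P\in\cJ_m$, the function
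$$t^{Nd}P\left(a(t)+t^N\xi,y_1,\ldots,y_m\right)$$
lies in the left-hand side of (\ref{product}). Setting $\xi=0$ and all $y_j=0$, we conclude that $\ord I(a)\geq m-Nd>\ell$.
\end{proof}

\section{Pull-backs of effective pairs to the plane}

In this section $\frq$ is an arbitrary $\QQ$-ideal, and we compare its pull-backs by different maps from the plane with coordinates $x,z$. For the first statement, given $h\in K[z,y]$, we define $u_h,v_h\in K[x,z]$ by
$$h\equiv u_hy+v_h\pmod{y^2-x}.$$

\begin{proposition}\label{transfer1}
Let $e\geq 1$, let $\frq$ be a $\QQ$-ideal in $K[x,u,v]$, and put $\frq_h=\frq(x,u_h,v_h)$. If $\frq_h$ is log canonical at the origin for $h=z^ey$, then the same holds for $h=\sigma(z-y)^{e+1}$, for all but finitely many $\sigma\in K$.
\end{proposition}

\begin{proof}
Let $V$ be the space of forms of degree $e+1$ in $z,y$, and let $g=(z-y)^{e+1}$. By (P3), $\frq_h$ is log canonical at the origin for all $h$ in a dense open subset of $V$.

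We use two charts for the weighted blow-up of the $(x,z)$-plane with weights $(2,1)$, namely
$$\psi_1(t,s)=(t^2,ts)\qquad\text{and}\qquad\psi_2(t,s)=(t^2s,t).$$
Both Jacobians are nonzero constant multiples of $t^2$. Let $\nu$ be centered at the origin. If $\nu(x)\leq 2\nu(z)$, then an extension of $\nu$ has center contained in $\{t=0\}$ on the first chart. Otherwise $\nu$ is centered at the origin of the second chart. By (P1), $\frq_h$ is therefore log canonical at the origin if and only if the following two conditions hold:
\begin{enumerate}
\item[(a)] $\psi_1^*\frq_h\cdot t^{-2}$ is log canonical at all points of $\{t=0\}$;
\item[(b)] $\psi_2^*\frq_h\cdot t^{-2}$ is log canonical at the origin.
\end{enumerate}
We verify these for $h=\sigma g$, with $\sigma$ general.

\smallskip
\noindent{\bf Step 1}. We begin with (b). On the second chart we have $u_h=t^e\alpha(s)$ and $v_h=t^{e+1}\beta(s)$, where $\alpha(0)$ and $\beta(0)$ are the coefficients of $z^ey$ and $z^{e+1}$ in $h$. Suppose that both coefficients are nonzero. The functions
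$$t'=t\beta/\alpha,\qquad s'=s\alpha^2/\beta^2,\qquad\sigma'=\sigma\alpha^{e+1}/\beta^e$$
define an \'etale map from a neighborhood of $\{t=s=0\}$ in $\AAA^2\times\GG_m$ to $\AAA^2\times\GG_m$, taking this curve onto $\{t'=s'=0\}$. The family $\psi_2^*\frq_{\sigma h}\cdot t^{-2}$ is the pull-back by this map of
$$\frq\left(t'^2s',\ \sigma't'^e,\ \sigma't'^{e+1}\right)\cdot t'^{-2},$$
which does not depend on $h$. By (P2), whether (b) holds for a general multiple of $h$ is thus independent of $h$, as long as $\alpha(0)\beta(0)\neq 0$. It does hold when $h\in V$ is general, hence also when $h=g$.

\smallskip
\noindent{\bf Step 2}. For $h\in V$, put $h_{\pm}(s)=h(s,\pm1)$. On the first chart we have $v_h\pm tu_h=t^{e+1}h_{\pm}(s)$. Let $W$ be the affine space with coordinates $t,b_+,b_-$, and let
$$\frr=\frq\left(t^2,\ t^e\,\frac{b_+-b_-}{2},\ t^{e+1}\,\frac{b_++b_-}{2}\right)\cdot t^{-2}.$$
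Then $\psi_1^*\frq_h\cdot t^{-2}$ is obtained from $\frr$ by substituting $b_{\pm}=h_{\pm}(s)$. We claim that $Z=\Nlc(\frr)\cap\{t=0\}$ is finite.

Otherwise $Z$ contains a curve $\{t=Q=0\}$, with $Q\in K[b_+,b_-]$ nonconstant. For general $h$, the polynomial $Q(h_+(s),h_-(s))$ is nonconstant. Indeed, if it were constant for all $h$, then taking $h=\alpha z^ey+\beta z^{e+1}$ and comparing $s=1$ with $s=0$ would give $Q(\beta+\alpha,\beta-\alpha)=Q(0,0)$ for all $\alpha,\beta\in K$. Hence this polynomial has a root for general $h$.

Let $V^{\circ}\subseteq V$ be the open set where the coefficient of $zy^e$ is nonzero. The map
$$\AAA^2\times V^{\circ}\to W,\qquad(t,s,h)\mapsto(t,h_+(s),h_-(s)),$$
is smooth. For $s\neq 0$, this holds because the linear map $h\mapsto(h_+(s),h_-(s))$ is surjective. For $s=0$, the image of this linear map is spanned by $(1,(-1)^{e+1})$, while the derivative with respect to $s$ is a nonzero multiple of $(1,(-1)^e)$. We have seen that the inverse image of $Z$ meets $\AAA^2\times\{h\}$ for general $h$. By (P2), condition (a) fails for general $h$. This contradiction proves the claim.

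\smallskip
\noindent{\bf Step 3}. We show that every divisorial valuation $\nu$ whose center on $W$ is the line $\{t=b_+=0\}$ satisfies
\begin{equation}\label{gain}
\nu(\frr)\leq A_W(\nu)-\Big(1-\frac{1}{2e}\Big)\nu(b_+).
\end{equation}
Let $X$ be the affine space with coordinates $x,z,\delta$. On $X$, consider the $\QQ$-ideal $\frQ=\frq_{(z-\delta y)^ey}$ and the function $\Gamma=z^2-\delta^2x$. Fix a rational $\theta\in(0,1)$. The restriction of $\frQ^{\theta}\Gamma^{1/2}$ to $\{\delta=0\}$ is $(\frq_{z^ey})^{\theta}\cdot z$. By hypothesis, the multiplier ideal of this restriction contains $z$ at the origin. By (P5), there is $\varphi\in\cO_{X,0}$ such that
$$\zeta:=z+\delta\varphi\in\cJ(\frQ^{\theta}\Gamma^{1/2})\cO_{X,0}.$$

Let $X'$ be the affine space with coordinates $t,r_+,r_-$. We map it to $X$ by
$$x=t^2,\qquad z=t(r_++r_-)/2,\qquad\delta=(r_--r_+)/2.$$
The Jacobian is $t^2$, and we have $z\mp\delta t=tr_{\pm}$ and $\Gamma=t^2r_+r_-$. We also map $X'$ to $W$ by the finite morphism $b_{\pm}=\pm r_{\pm}^e$, whose Jacobian is a constant multiple of $(r_+r_-)^{e-1}$. On $X'$ we have $\frr=\frQ\cdot t^{-2}$.

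Extend $\nu$ to $X'$, where its center is the line $\{t=r_+=0\}$. Its center on $X$ is then the $\delta$-axis, which contains the origin. Moreover, $\nu(z)=\nu(t)$ and $\nu(x)=2\nu(t)$. If $\zeta\notin(x,z)$, then $\nu(\zeta)=0$. If $\zeta\in(x,z)$, then $\varphi\in(x,z)$, so $\zeta$ is the sum of a unit multiple of $z$ and a multiple of $x$. In both cases $\nu(\zeta)\leq\nu(t)$. The definition of the multiplier ideal now gives
$$\theta\,\nu(\frQ)+\nu(t)+\tfrac12\nu(r_+)<\nu(t)+A_X(\nu)=3\nu(t)+A_{X'}(\nu).$$
Letting $\theta$ tend to $1$, we obtain
$$\nu(\frr)+\tfrac12\nu(r_+)\leq A_{X'}(\nu)=A_W(\nu)-(e-1)\nu(r_+).$$
Since $\nu(b_+)=e\,\nu(r_+)$, this is (\ref{gain}).

\smallskip
\noindent{\bf Step 4}. We can now verify (a). Let $Y=\AAA^2\times\GG_m$, and consider
$$\chi\colon Y\to W,\qquad\chi(t,s,\sigma)=\left(t,\ \sigma(s-1)^{e+1},\ \sigma(s+1)^{e+1}\right).$$
By (P2), it is enough to show that $\Nlc(\chi^*\frr)\cap\{t=0\}$ is finite. The Jacobian of $\chi$ is $2(e+1)\sigma(s^2-1)^e$. Thus $\chi$ is \'etale where $s\neq\pm1$, and there the finiteness follows from Step~2.

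If $\nu$ has center $\{t=0,\,s=1\}$ on $Y$, then its center on $W$ is $\{t=b_+=0\}$. Since $\frac{e}{e+1}\leq 1-\frac{1}{2e}$, it follows from (P1) and (\ref{gain}) that
$$A_Y(\nu)=A_W(\nu)-\frac{e}{e+1}\,\nu(b_+)\geq\nu(\frr).$$
Hence $\Nlc(\chi^*\frr)$ meets the curve $\{t=0,\,s=1\}$ in a finite set. The same holds for $s=-1$, because $\psi_1$ is invariant under $(t,s)\mapsto(-t,-s)$.
\end{proof}

\begin{proposition}\label{transfer2}
Let $L$, $M_0$, $M_1$ be positive integers with $M_0+M_1\leq L-2$, and let $\frq$ be a $\QQ$-ideal in $K[u,v]$. If $\frq(z^L-x^2,x)$ is log canonical at the origin, then so is
$$\frq\left(\tau x^2+z^2(x^2+z^{M_{\tau}}),\ x\right)$$
for at least one $\tau\in\{0,1\}$.
\end{proposition}

\begin{proof}
Let $A$ denote the log discrepancy on the $(u,v)$-plane. We apply (P1) to the finite cover $z^L=u+v^2$. The hypothesis gives
\begin{equation}\label{bound1}
\nu(\frq)\leq A(\nu)-\Big(1-\frac1L\Big)\nu(u+v^2)
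\end{equation}
for every divisorial $\nu$ centered at the origin.

Write $\frq=I^q$, and give $u,v$ the weights $2,1$. Choose $P\in I$ of smallest weighted order $l$, and let $P_0$ be its part of degree $l$. For the monomial valuation with these weights, (\ref{bound1}) says that $ql\leq\lambda:=1+2/L$. If $m_{\tau}$ is the multiplicity of the factor $u-\tau v^2$ in $P_0$, then
$$2q(m_0+m_1)\leq\lambda\leq\Big(1-\frac{M_0}{L}\Big)+\Big(1-\frac{M_1}{L}\Big).$$
We may thus fix $\tau\in\{0,1\}$ such that, with $M=M_{\tau}$,
$$qm_{\tau}\leq\mu:=\frac12\Big(1-\frac{M}{L}\Big).$$
Note that $0<\mu<\frac12$.

On the chart $u=(\tau+s)v^2$, with Jacobian $v^2$, we have $P=v^lP'$, where $P'|_{v=0}$ vanishes to order $m_{\tau}$ at $s=0$. By (P4), $v\cdot(P')^{q/\mu}$ is log canonical at $v=s=0$. Therefore
\begin{equation}\label{bound2}
\nu(\frq)\leq\lambda\,\nu(v)+\mu\left(A(\nu)-3\nu(v)\right)\qquad\text{if }\ \nu(u-\tau v^2)>2\nu(v)>0.
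\end{equation}

Consider now the map $u=\tau x^2+z^2(x^2+z^M)$, $v=x$. Up to sign, its Jacobian is $J=z(2x^2+(M+2)z^M)$. Let $\nu$ be a divisorial valuation centered at the origin of the $(x,z)$-plane. Its log discrepancy there is $A'(\nu)=A(\nu)-\nu(J)$, and we need to prove that $\nu(\frq)\leq A'(\nu)$.

If $2\nu(x)\geq(M+2)\nu(z)$, then $\nu(J)=(M+1)\nu(z)$ and $\nu(u+v^2)\geq(M+2)\nu(z)$. Since $M+2\leq L$, the desired inequality follows from (\ref{bound1}).

If $2\nu(x)<(M+2)\nu(z)$, then (\ref{bound2}) applies, and it can be written as
$$\nu(\frq)\leq\mu A'(\nu)+(1-\mu)\nu(\fre),\qquad\text{where}\quad\fre=x^{\frac{\lambda-3\mu}{1-\mu}}J^{\frac{\mu}{1-\mu}}.$$
It is thus enough to show that $\fre$ is log canonical. The curve $xJ=0$ is smooth away from the origin. Both exponents in $\fre$ are at most $1$, since $\lambda-2\mu=(M+2)/L\leq 1$ and $\mu<\frac12$. Finally, if $x,z$ have weights $M,2$, then the degree of $\fre$ is
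$$\frac{(\lambda-3\mu)M+\mu(2M+2)}{1-\mu}=M+2,$$
because $\lambda M=M+2-4\mu$. We conclude by Lemma~\ref{homogeneous}.
\end{proof}

The last statement will be needed only for cubic polynomials.

\begin{proposition}\label{transfer3}
Let $e\in\{3,4\}$, and put $\kappa=4-e$, $U=x^2+2z^2$, and $V=x^3+3xz^2+\kappa z^3$. If $\frq$ is a $\QQ$-ideal in $K[u,v]$ such that $\frq(0,x^e+z^e)$ is log canonical at the origin, then so is $\frq(U,V)$.
\end{proposition}

\begin{proof}
Write $\frq=I^q$, and give $u,v$ the weights $2,3$. Choose $P\in I$ of smallest weighted order $l$, and let $P_0$ be its part of degree $l$. The order of $\frq(0,x^e+z^e)$ at the origin is at least $qle/3$, and it is at most $2$ by hypothesis. Hence $ql\leq 6/e$.

Up to a constant, $P_0$ is a product of factors of the form $u$, $v$, and $v^2-\tau u^3$ with $\tau\neq 0$. We claim that substituting $U,V$ in such a factor, of weighted degree $b$, gives a nonzero binary form whose roots have multiplicity at most $be/6$. For $u$ and $v$ this holds because $U$ and $V$ are squarefree. The form $V^2-\tau U^3$ is divisible by $z$ only for $\tau=1$, and
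$$V^2-U^3=z^3\left(2\kappa x^3-3x^2z+6\kappa xz^2+(\kappa^2-8)z^3\right)$$
has order exactly $e$ along $z=0$. For the other roots we set $z=1$. Since $U$ and $V$ are coprime, neither vanishes at a root of $V^2-\tau U^3$. The derivative of $V^2/U^3$ is $6(2-\kappa x)V/U^4$, so such a root has multiplicity at most $2$. This proves the claim.

It follows that $P_0(U,V)^q$ is a product of powers of distinct lines, with exponents at most $qle/6\leq 1$, and of total degree $ql\leq 2$. It is log canonical by Lemma~\ref{homogeneous}. Since $P_0(U,V)$ is the part of lowest degree of $P(U,V)$, we conclude by (P3).
\end{proof}

\section{The classification of effective criteria}

We now put together the results of the previous sections.

\begin{proof}[Proof of Theorem~\ref{main}]
We always have $1/d\leq\lct(f_a)\leq 1$. Thus the unit ideal is an effective criterion if $c\leq 1/d$. If $c>1$, then $(T_d)^2$ is one, since $(a_d)^2$ is never log canonical. For $1/d<c\leq 1$, Propositions~\ref{small} and \ref{curves} give the remaining existence statements.

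Suppose now that $n\geq 2$ and $2/d<c\leq 1$, and that $\frp$ is an effective criterion for $(n,d,c)$. By using coefficients that involve only two of the variables, we may assume that $n=2$. We denote the variables by $x,z$, and keep the notation (\ref{constants}). Since $d>2/c\geq 2k$, we have $d\geq 2k+1$.

In each of the three cases below we choose a monic polynomial $F$ of degree $d$ in $y$, whose other coefficients are polynomials without constant term in some parameters. We let $\frq$ be the result of evaluating $\frp$ on these coefficients. If we substitute for the parameters polynomials in $x,z$ vanishing at the origin, then $F^c$ becomes log canonical at the origin if and only if $\frq$ does. We show that this contradicts one of the propositions in \S 5.

\smallskip
\noindent{\bf Case 1}: $d\geq 2k+2$. Put $j=d-2k-2$ and $w=y^2-x$. Let $H=1$ if $j=0$, and $H=y^j+x$ if $j\geq 1$. We take
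$$F=w^k(Hw+uy+v),$$
with parameters $x,u,v$. Let $e=\lfloor 1/c_2\rfloor$. We have $e\geq 1$, since $c_2\leq c\leq 1$.

We first show that $f=w^k(Hw+z^ey)$ has $\lct(f)\geq c$. Let $i=\min\{j,2\}$. We use the coordinates $w,y,z$, with weights $3$, $1$, $(i+2)/e$. Since $x=y^2-w$, the part of lowest degree of $f$ is a linear combination, with nonzero coefficients, of
$$m_1=w^{k+1}y^i\qquad\text{and}\qquad m_2=w^kyz^e.$$
We have
$$m_1^{c_1}m_2^{c_2}=w\cdot y^{ic_1+c_2}z^{ec_2},$$
and all exponents are at most $1$, because $2c_1+c_2=1-(k-1)c$. Hence $(m_1,m_2)^c$ is log canonical. As $c\leq 1$, Bertini's theorem on a log resolution shows that the $c^{\rm th}$ power of a general linear combination of $m_1$ and $m_2$ is log canonical. Any two combinations with nonzero coefficients differ by rescaling $z$ and multiplying by a constant. It follows from (P3) that $\lct(f)\geq c$.

Proposition~\ref{transfer1} now implies that
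$$g=w^k(Hw+u_hy+v_h),\qquad h=\sigma(z-y)^{e+1},$$
has $\lct(g)\geq c$ for general $\sigma$. However, $g$ lies in the ideal $w^k\cdot(w,(z-y)^{e+1})$. Let $\nu$ be the monomial valuation with weights $e+1,1,0$ in the coordinates $w,z-y,y$. Its center contains the origin and its log discrepancy is $e+2$, while
$$c\,\nu(g)\geq c(k+1)(e+1)=(1+c_2)(e+1)>e+2.$$
This is a contradiction.

\smallskip
\noindent{\bf Case 2}: $d=2k+1$ and $(k+1)c\leq\frac32$. We take
$$F=(y^2-u)^k(y-v).$$
Put $\gamma=cd-2>0$ and, for $\tau\in\{0,1\}$,
$$\rho_{\tau}=4+2\tau-4c(k+\tau),\qquad M_{\tau}=\lfloor\rho_{\tau}/\gamma\rfloor+1,\qquad L=\lfloor 2/\gamma\rfloor.$$
Our assumptions give $\rho_{\tau}\geq 0$, so $M_{\tau}\geq 1$. Since $\rho_0+\rho_1=2-4\gamma$, we have $M_0+M_1\leq L-2$.

The substitution $u=z^L-x^2$, $v=x$ gives $f=(y^2+x^2-z^L)^k(y-x)$. Away from the origin, the two factors define smooth surfaces meeting transversally, and they appear in $f^c$ with exponents $kc\leq 1$ and $c\leq 1$. If $x,y,z$ have weights $L,L,2$, then $f^c$ has degree $(2+\gamma)L\leq 2L+2$. Therefore $\lct(f)\geq c$ by Lemma~\ref{homogeneous}.

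By Proposition~\ref{transfer2}, there is $\tau\in\{0,1\}$ such that, with $M=M_{\tau}$, the polynomial
$$g=\left(y^2-\tau x^2-z^2(x^2+z^M)\right)^k(y-x)$$
has $\lct(g)\geq c$. Let $\nu$ be the monomial valuation with weights $M$, $2$, $M+2+2\tau$ in the coordinates $x$, $z$, $y-\tau x$. The expression in the first parenthesis has value $2M+4$, and $\nu(y-x)=M+4\tau$. Hence $\nu(g)=dM+4(k+\tau)$, and
$$c\,\nu(g)-A_{\AAA^3}(\nu)=cdM+4c(k+\tau)-(2M+4+2\tau)=\gamma M-\rho_{\tau}>0.$$
This is a contradiction.

\smallskip
\noindent{\bf Case 3}: $d=2k+1$ and $(k+1)c>\frac32$. Since $c\leq 1/k$, this forces $k=1$, $d=3$, and $c>\frac34$. Let $e=3$ if $c>\frac56$, and $e=4$ otherwise, so that
$$\frac12+\frac1e<c\leq\frac13+\frac2e.$$
We take $F=y^3-3uy+2v$. By Lemma~\ref{homogeneous}, $y^3+2(x^e+z^e)$ has log canonical threshold at least $c$. By Proposition~\ref{transfer3}, the same is true of
$$g=y^3-3Uy+2V=(y-x)^2(y+2x)-6z^2(y-x)+2(4-e)z^3.$$
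On the other hand, the monomial valuation with weights $e,2,0$ in the coordinates $y-x,z,x$ has log discrepancy $e+2$ and takes the value $2e$ on $g$. Thus $\lct(g)\leq\frac12+\frac1e<c$. This last contradiction proves the theorem.
\end{proof}

\begin{remark}
If $n\geq 2$, $c\leq 1$, and $d\geq 2\lfloor 1/c\rfloor+2$, then the condition $\lct(f_a)\geq c$ is not even equivalent to the simultaneous log canonicity of finitely many $\QQ$-ideals $\frp_1(a),\ldots,\frp_r(a)$. Indeed, each $\frp_i$ would be log canonical on the coefficients of the polynomial $f$ in Case~1. By Proposition~\ref{transfer1}, all of them would then be log canonical on the coefficients of $g$, for general $\sigma$.
\end{remark}

\end{document}
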